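\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cl}{\mathcal L}
\newcommand{\cw}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Periodic waves of unbounded height]{Periodic waves of unbounded height for the energy supercritical fractional KdV and NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic waves of the fractional KdV and quadratic fractional NLS equations when the dispersion has order $0<\al<\frac13$. In this range there are no solitary waves and no normalized minimizers. We show that the bell-shaped waves of a given period have bounded speed and unbounded height, and that the tall ones accumulate at singular waves of finite energy, with crest $A|x|^{-\al}$. At the speed of such a singular wave there are infinitely many smooth bell-shaped waves. Their heights grow geometrically, and the $n$-th one has at least $(1-o(1))n$ unstable eigenvalues. We also construct waves with arbitrarily many crests in a minimal period. No non-degeneracy is assumed: it is proved for the singular wave by means of a virial identity.
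\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the periodic waves of the fractional KdV equation
\begin{equation}\label{kdv}
u_t-\La^\al u_x+(u^2)_x=0
\end{equation}
and of the quadratic fractional NLS equation
\begin{equation}\label{nls}
iu_t-\La^\al u+|u|u=0 .
\end{equation}
Here $\La^\al e^{ikx}=|k|^\al e^{ikx}$. Unless we say otherwise, $x\in\T=[-\pi,\pi]$ with the ends identified. Other periods are reduced to this one by scaling.

The energy space for both models is $H^{\al/2}$, which embeds into $L^3$ exactly when $\al\ge\frac13$. The theory of large waves has been developed above this threshold. For $\al>\frac13$ there is a unique solitary ground state \cite{FL}, and periodic waves are obtained by constrained minimization \cite{HJ,NLP}. For $\al>\frac12$, Hakkaev and Stefanov \cite{HS} construct them by minimizing the Hamiltonian at fixed $L^2$ norm, and study their stability. For $\al\le\frac13$ there are no solitary waves of finite energy \cite{LPS}. On the other side, for $-1<\al<0$, the periodic waves of \eqref{kdv} accumulate at a highest wave with a cusp of order $|x|^{-\al}$ \cite{HX}, as they do for the Whitham equation \cite{EW}. The interval $0<\al<\frac13$ lies between these two regimes, and to our knowledge its large waves have not been described. \emph{We assume $0<\al<\frac13$ throughout.}

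A traveling wave $\phi(x-\om t)$ of \eqref{kdv} satisfies $\La^\al\phi+\om\phi-\phi^2+a=0$ for some constant $a$. Then $\vp=\phi-\om/2$ solves
\begin{equation}\label{rest}
\La^\al\vp=\vp^2-b,\qquad b=\frac{\om^2}4+a .
\end{equation}
Integration shows that $b>0$ for non-constant solutions. By a Galilean transformation we may therefore take $a=0$ and $\om=2\sqrt b$, which gives the profile equation
\begin{equation}\label{prof}
\La^\al\phi+\om\phi-\phi^2=0,\qquad \om>0 .
\end{equation}
Evaluation at the extrema shows that a smooth non-constant solution has $0<\min\phi<\om<\max\phi$. In particular $e^{i\om t}\phi$ is a standing wave of \eqref{nls}. The linearized operators are
$$
\cl_+=\La^\al+\om-2\phi=\La^\al-2\vp,\qquad \cl_-=\La^\al+\om-\phi,
$$
and the eigenvalue problems for \eqref{kdv} and \eqref{nls} are, respectively,
\begin{equation}\label{eig}
\p_x\cl_+v=\lambda v,\qquad\qquad \cl_-v_2=\lambda v_1,\quad -\cl_+v_1=\lambda v_2 .
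\end{equation}

\begin{definition}
A \emph{bell-shaped wave} is a smooth, non-constant, even solution of \eqref{prof} on $\T$ which is non-increasing on $[0,\pi]$. Its \emph{height} is $\phi(0)$. A \emph{singular wave} is an unbounded, even distributional solution $\phi\in L^2(\T)$ which is smooth and non-increasing on $(0,\pi]$.
\end{definition}

We need a few explicit constants. Put $\rho=\frac{1-\al}2$, $\si=\frac{1-3\al}2$, and
$$
\Theta(z)=2^\al\,\frac{\Gamma(\frac{1-\rho+z}2)\Gamma(\frac{1-\rho-z}2)}{\Gamma(\frac{\rho+z}2)\Gamma(\frac{\rho-z}2)},\qquad A=\Theta(\si).
$$
By Lemma \ref{le:symbol} below, there is a unique $\tau>0$ with $\Theta(i\tau)=2A$. Our main result is the following.

\begin{theorem}\label{th:1}
Let $0<\al<\frac13$.
\begin{enumerate}
\item The speeds of all bell-shaped waves lie in a compact subset of $(0,\infty)$, but their heights are unbounded. Every sequence of bell-shaped waves with heights tending to infinity has a subsequence converging in $H^{\al/2}\cap L^3$ to a singular wave $\phi_*$, of some speed $\om_*$. Moreover,
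\begin{equation}\label{crest}
\phi_*(x)=A|x|^{-\al}+\frac{\om_*}2+O(|x|^\kappa)\quad\text{as }x\to0,\qquad\text{for some }\kappa>\frac{1+\al}2 .
\end{equation}
\item For any such $(\om_*,\phi_*)$, equation \eqref{prof} with $\om=\om_*$ has infinitely many bell-shaped solutions $\phi_n$. They converge to $\phi_*$ in $H^{\al/2}\cap L^3$, and for some $C>0$,
$$
\phi_n(0)=(C+o(1))\,e^{\pi\al n/\tau}.
$$
\item For a bell-shaped wave $\phi$, each of the problems \eqref{eig} has at least
$$
\Big(\frac{\tau}{\pi\al}-o(1)\Big)\log\phi(0),\qquad \phi(0)\to\infty,
$$
positive eigenvalues, counted with multiplicity. In particular, $\phi_n$ has at least $(1-o(1))n$ unstable eigenvalues, both for \eqref{kdv} and for \eqref{nls}.
\end{enumerate}
\end{theorem}

For the KdV equation, and by the theorem of Amick and Toland \cite{AT} for the Benjamin--Ono equation, every periodic wave has one crest in its minimal period. This rigidity also breaks down.

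\begin{theorem}\label{th:2}
Let $0<\al<\frac13$. For every sufficiently large prime $M$, there is $\om>0$ for which \eqref{prof} has a smooth, positive, even solution with minimal period $2\pi M$ and exactly $M$ local maxima in each period.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The waves $\phi_n$ share the period, the speed and the constant of integration. Thus the uniqueness of bell-shaped solutions of the profile equation fails as badly as infinite multiplicity. What was known is a fold, producing two solutions, for $\al<\log_23-1$ \cite{LP,NLP}.
\item It is shown in \cite{HS} that $L^2$ solutions of \eqref{prof} are smooth for $\al>\frac12$. By part (1), for $\al<\frac13$ not even the solutions of finite energy need be bounded.
\item We do not prove that $\om_*$ is unique, and we do not treat $\al=\frac13$. The instability in part (3) is spectral.
\end{itemize}

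The picture in Theorem \ref{th:1} is familiar from supercritical radial problems for the Laplacian. It goes back to Joseph and Lundgren \cite{JL}; see also \cite{BN,GW} and, closest to \eqref{prof}, the Neumann problem in \cite{Mi}. Those proofs use shooting and intersection numbers, which are not available here. Dancer \cite{Da} showed that a growing Morse index on an analytic branch can replace these tools in producing turning points. Buffoni, Dancer and Toland \cite{BDT} obtained subharmonic bifurcations of Stokes waves in this way, and our proof of Theorem \ref{th:2} follows their strategy. That method does not give infinitely many solutions at one speed. For the fractional Lane--Emden equation on the whole space, we use the monotonicity formula of D\'avila, Dupaigne and Wei \cite{DDW} and the linear uniqueness theorem of Frank, Lenzmann and Silvestre \cite{FLS}. The existence of a smooth entire solution asymptotic to the singular one is known \cite{ACGW}; we recover it in the course of the argument.

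Let us outline the proof of part (2). Near its crest, a tall wave looks like a dilate of a smooth solution $Q$ of $\La^\al Q=Q^2$ on the line. This solution oscillates about $A|x|^{-\al}$, with frequency $\tau$ in $\log|x|$. We insert a copy of $Q$ of width $\mu$ into the crest of $\phi_*$ and solve the equation up to a Lagrange multiplier. The multiplier behaves like $\mu^\si\sin(\tau\log\frac1\mu-\theta_0)$, so it vanishes infinitely often. The difficulty is that $\phi_*$ is obtained by compactness, while the construction needs it to be non-degenerate. We prove this with the identity \eqref{virial}. It converts an even null vector of $\cl_+$ which vanishes at the crest into an odd function, and on odd functions $\cl_+$ is non-negative.

Section \ref{sec:2} contains the preliminaries. In Section \ref{sec:3} we prove part (1) of Theorem \ref{th:1}. Section \ref{sec:4} establishes the non-degeneracy of $\phi_*$ and $Q$, and Section \ref{sec:5} constructs the waves $\phi_n$. In Section \ref{sec:6} we estimate the Morse index and deduce part (3) and Theorem \ref{th:2}.

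\section{Preliminaries}\label{sec:2}
\subsection{Kernels and interior regularity}
On $\R$, the inverse of $\La^\al$ is convolution with $I(x)=c_\al|x|^{\al-1}$, and
$$
\La^\al f(x)=\int J(x-y)(f(x)-f(y))\,dy,\qquad J(x)=c'_\al|x|^{-1-\al}.
$$
The same formula holds on $\T$ with $J$ replaced by its periodization, which has $J'<0$ on $(0,\pi)$ by convexity. We regard periodic functions as functions on $\R$ when convenient. The kernel $G$ of $(\La^\al+\om)^{-1}$ on $\T$ is even and continuous away from $0$, and $G/I\to1$ at $0$.

Let $L^1_\al=L^1(\R,(1+|x|)^{-1-\al}dx)$. We use the standard interior estimates for $\La^\al$ (see \cite{Si}) in two forms.
\begin{itemize}
\item If $\La^\al h=Vh+c$ on an interval, with $V$ smooth, then every $C^j$ norm of $h$ on a smaller interval is bounded by a multiple of $|c|+\|h\|_{L^1_\al}$.
\item If $u$ is bounded on an interval and solves \eqref{rest} there, then it is smooth there, with interior bounds depending only on $b$, the bound for $u$, and $\|u\|_{L^1_\al}$.
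\end{itemize}
By scaling, if such a $u$ is $O(|x|^{-\al})$ near $0$, then so is $x^ju^{(j)}$ for every $j$.

\subsection{Logarithmic variables}
To an even function $f$ we associate $F(t)=e^{\rho t}f(e^t)$. The operator $f\mapsto I*(|x|^{-\al}f)$ then becomes $F\mapsto K*F$, where
$$
K(t)=c_\al\Big[\big(2\sinh\tfrac{|t|}2\big)^{\al-1}+\big(2\cosh\tfrac t2\big)^{\al-1}\Big]
=2c_\al\sum_{n\text{ even}}e_n\,e^{-(n+\rho)|t|}.
$$
Here $e_n=\frac{\Gamma(n+1-\al)}{\Gamma(1-\al)\,n!}$, $n\geq 0$, is a positive decreasing sequence. We write $\hat F(z)=\int F(t)e^{-zt}dt$ and $L^2_\nu=e^{\nu t}L^2(\R)$. The classical formula $\La^\al|x|^{z-\rho}=\Theta(z)|x|^{z-\rho-\al}$, $|\Re z|<\rho$, says that $\hat K=1/\Theta$. In particular,
$$
U(x)=A|x|^{-\al}
$$
solves $U=I*U^2$. The linearization of this equation at $U$ has the symbol $1-m$, where $m=2A/\Theta$.

\begin{lemma}\label{le:symbol}
In the strip $|\Re z|\le1$, the function $1-m$ has exactly two zeros. They are simple and of the form $\pm i\tau$, $\tau>0$. The poles of $m$ in this strip are $\pm\rho$, and $m\to0$ as $|\Im z|\to\infty$, uniformly on vertical strips. Finally, $\Theta(i\xi)$ is an increasing concave function of $\xi^2$.
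\end{lemma}
\begin{proof}
Let $\Theta_o$ be the symbol corresponding to $\Theta$ for odd functions; it is even in $z$. Differentiating the formula for $\La^\al|x|^{z-\rho}$ gives the meromorphic identity
\begin{equation}\label{odd}
(\rho-z)\,\Theta_o(z-1)=(1-\rho-z)\,\Theta(z).
\end{equation}
For odd functions the second term in $K$ changes sign. Termwise integration yields
$$
\frac1{\Theta}=\sum_{n\text{ even}}r_n,\qquad \frac1{\Theta_o}=\sum_{n\text{ odd}}r_n,\qquad
r_n(z)=\frac{4c_\al e_n(n+\rho)}{(n+\rho)^2-z^2}.
$$
Hence $m$ is real only for real $z^2$, and it has positive derivative in $z^2$ between consecutive poles. The statements about poles, decay and concavity follow from this series as well.

Taking $z=\si$ in \eqref{odd} gives $\Theta_o(1-\si)=2A$. Since $\si>0$,
$$
r_{n+1}(1-\si)<\frac{4c_\al e_{n+1}}{n+\rho+\si}<r_n(0).
$$
Summing over even $n$ gives $m(0)>1$. So $1-m$ has exactly one zero in $z^2<\rho^2$, and it is negative. Taking $z=1$ in \eqref{odd} gives
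$$
m(1)=\frac\rho{1-\rho}\cdot\frac{2A}{\Theta_o(0)}<\frac{2A}{\Theta_o(1-\si)}=1 .
$$
Thus there is no zero with $\rho^2<z^2\le1$.
\end{proof}

The next lemma says that a solution which is slightly less singular than $|x|^{-\rho}$ must vanish at the origin.

\begin{lemma}\label{le:crest}
Let $V$ be even and smooth on $0<|x|\le1$, with $|x|^\al V\to2A$ at $0$ and $x^jV^{(j)}=O(|x|^{-\al})$ for all $j$. Let $h\in L^1_\al$ be an even solution of $\La^\al h=Vh+c$ in $(-1,1)$, with $\int_0^1h^2x^{-\al-2\eps}dx<\infty$ for some $\eps>0$. Then there is $\kappa>\frac{1+\al}2$ such that $x^jh^{(j)}=O(|x|^\kappa)$ at $0$ for all $j$.
\end{lemma}
\begin{proof}
We may assume $\eps<\rho$. Put $H(t)=e^{\rho t}h(e^t)$ for $e^t<\frac12$, and $H=0$ otherwise. Then $H\in L^2_\eps$, and by interior regularity all derivatives of $H$ are bounded near $-\infty$. The function $S=h-I*(1_{|x|<1/2}Vh)$ is even and smooth near $0$. With $E(t)=e^{\al t}V(e^t)-2A$, we obtain
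\begin{equation}\label{WH}
H-2A\,K*H=K*(EH)+R .
\end{equation}
Here $R$ is bounded, $R=O(e^{-\rho t})$ at $+\infty$, and $R=S(0)e^{\rho t}+O(e^{(\rho+2)t})$ at $-\infty$.

Choose $\nu_1\in(1,2)$ so that $1-m$ has no zeros in $0<\Re z\le\nu_1$. On the line $\Re z=\eps$,
$$
\hat H=\frac{\hat K}{1-m}\,\widehat{EH}+\frac{\hat R}{1-m}.
$$
Both quotients are holomorphic in $\eps\le\Re z\le\nu_1$, because $1/(1-m)$ vanishes at the simple pole $z=\rho$ of $\hat K$ and $\hat R$. The first is bounded, and the second is square integrable on vertical lines. So $H=\mathcal G(EH)+R_1$, where $\mathcal G$ is bounded on both $L^2_\eps$ and $L^2_{\nu_1}$, and $R_1$ belongs to both spaces.

On the support of $H$, write $E=E_1+E_2$ with $\|E_1\|_\infty$ small and $E_2$ compactly supported. The Neumann series for $H=(1-\mathcal GE_1)^{-1}(\mathcal G(E_2H)+R_1)$ converges in both spaces, so $H\in L^2_{\nu_1}$. Interpolating with the bounds on high derivatives, we get $H^{(j)}=O(e^{\nu t})$ at $-\infty$ for all $j$ and all $\nu<\nu_1$. Take $\nu>1$ and $\kappa=\nu-\rho$.
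\end{proof}

\subsection{Two linear results from the literature}
The first is the case $N=1$ of the linear uniqueness theorem in \cite{FLS}.

\begin{lemma}\label{le:FLS}
Let $V$ be even, bounded, Lipschitz and non-increasing on $(0,\infty)$. Let $h$ be an even bounded solution of $\La^\al h=Vh$ on $\R$ which tends to zero at infinity. If $h(0)=0$, then $h=0$.
\end{lemma}

The second is Krein's theorem \cite{Kr}. For $k\in L^1(\R)$, the operator $1-k*$, compressed to $L^2$ of a half-line, is Fredholm if its symbol does not vanish. Its index is then, up to sign, the winding number of the symbol.

For small $\eps>0$, the winding numbers of $1-m$ on the lines $\Re z=\pm\eps$ are opposite, since $m$ is even. They differ by two, by Lemma \ref{le:symbol}. Consequently,
\begin{equation}\label{index}
\text{$1-2AK*$, compressed to a half-line, is Fredholm of index $1$ or $-1$ on $L^2_{\pm\eps}$.}
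\end{equation}

\section{The singular wave}\label{sec:3}
We keep the notation $\vp=\phi-\om/2$ and $b=\om^2/4$. Part (1) of Theorem \ref{th:1} rests on the following two propositions.

\begin{proposition}\label{pr:speed}
The speeds of all bell-shaped waves lie in a compact subset of $(0,\infty)$.
\end{proposition}

\begin{proposition}\label{pr:curve}
There is a continuous curve $[0,\infty)\ni s\mapsto(\om_s,\phi_s)\in\R\times C^2(\T)$ of solutions of \eqref{prof}, starting at $(1,1)$, with the following properties.
\begin{itemize}
\item $\phi_s$ is a bell-shaped wave for $s>0$, and $\phi_s(0)\to\infty$ as $s\to\infty$.
\item Near each point, the curve has a real analytic reparametrization.
\item $\cl_+$ is invertible on even functions, except at a locally finite set of values of $s$.
\end{itemize}
\end{proposition}

\subsection{Positivity on odd functions}
\begin{lemma}\label{le:odd}
For a bell-shaped wave, $\phi'<0$ on $(0,\pi)$ and $\phi''(0)<0<\phi''(\pi)$. On odd functions $\cl_+\ge0$, with kernel spanned by $\phi'$. There is $C_0=C_0(\al)$ such that
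\begin{equation}\label{univ}
-\frac\om2<\vp(x)\le C_0|x|^{-\al},\qquad 0<|x|\le\pi .
\end{equation}
\end{lemma}
\begin{proof}
For odd $q$ and $x\in(0,\pi)$,
$$
\La^\al q(x)=\int_0^\pi\big(J(x-y)-J(x+y)\big)(q(x)-q(y))\,dy+2q(x)\int_0^\pi J(x+y)\,dy,
$$
and $J(x-y)>J(x+y)$. The function $q=-\phi'$ is non-negative on $(0,\pi)$ and solves $\La^\al q=2\vp q$. At a zero of $q$ in $(0,\pi)$ the formula would give $\La^\al q<0$, which is impossible. If $q'(0)=0$, then $0=(\La^\al q)'(0)=2\int_0^\pi J'q<0$. The same argument applies at $\pi$.

The formula also shows that the quadratic form of $\cl_+$ strictly decreases if an odd function which changes sign on $(0,\pi)$ is replaced by the odd extension of its modulus. Hence the lowest odd eigenvalue is simple, and its eigenfunction has one sign on $(0,\pi)$. This eigenfunction is not orthogonal to $\phi'$, so the eigenvalue is $0$.

Finally, let $q$ be a dilate of a fixed odd test function, supported in $[-x,x]$. Then
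$$
2\vp(x)\|q\|_2^2\le\int2\vp q^2\le\dpr{\La^\al q}{q}\le Cx^{-\al}\|q\|_2^2 . \qedhere
$$
\end{proof}

The first paragraph of this proof also applies on the line. It applies at points $x\ne0$ to a singular wave satisfying \eqref{univ} as well, since the kernels acting on $q(y)$ are $O(y)$ at $y=0$.

\subsection{The shape of a tall crest}
For $r>0$ write $u^r(x)=r^\al u(rx)$. Take bell-shaped waves and scales $r_n\to0$ with $r_n^\al\om_n\to0$. By \eqref{univ} and interior regularity, a subsequence of $\vp_n^{r_n}$ converges in $C^\infty_{loc}(\R\setminus\{0\})$, in $L^3_{loc}$ and in $L^1_\al$. We call any such limit $u$ a \emph{crest profile}. It is even and non-increasing on $(0,\infty)$, and $0\le u\le C_0|x|^{-\al}$. It solves $\La^\al u=u^2$, and hence $u=I*u^2$. The set of crest profiles is invariant under $u\mapsto u^r$ and compact for the above convergence.

We use the monotonicity formula of \cite{DDW}, after absorbing the constant $b$ into the extension. Let $\Phi_0$ be the Caffarelli--Silvestre extension \cite{CS} of a wave $\vp$. Thus $\operatorname{div}(y^{1-\al}\nabla\Phi_0)=0$ for $y>0$, and $-d_\al y^{1-\al}\p_y\Phi_0\to\La^\al\vp$ as $y\to0$. The function
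$$
\Phi=\Phi_0-\frac b{\al d_\al}\,y^\al
$$
solves the same equation and has the same trace, and $-d_\al y^{1-\al}\p_y\Phi\to\vp^2$. Put $\Phi^r=r^\al\Phi(r\,\cdot)$ and $\dot\Phi^r=r\p_r\Phi^r$. Let $B^+$ and $S^+$ be the upper unit half-disc and half-circle, and define
\begin{align*}
\cw_\vp(r)&=\frac{d_\al}2\int_{B^+}y^{1-\al}|\nabla\Phi^r|^2-\frac13\int_{-1}^1(\vp^r)^3+\frac{\al d_\al}2\int_{S^+}y^{1-\al}(\Phi^r)^2\\
&=\frac16\int_{-1}^1(\vp^r)^3+\frac{d_\al}2\int_{S^+}y^{1-\al}\Phi^r\dot\Phi^r .
\end{align*}
Differentiating the first expression and integrating by parts gives
\begin{equation}\label{mono}
r\,\cw_\vp'(r)=d_\al\int_{S^+}y^{1-\al}(\dot\Phi^r)^2\ge0 .
\end{equation}
The second expression and the right side of \eqref{mono} are continuous under the above convergence. So $\cw_u$ is defined and satisfies \eqref{mono} for every crest profile $u$, and it is bounded.

If $\cw_u$ is constant, then $u$ is homogeneous of degree $-\al$. In that case either $u=0$ and $\cw_u=0$, or $u=U$ and $\cw_u=\cw_*:=\frac16\int_{-1}^1U^3>0$. For any crest profile $u$, the limits of $u^r$ as $r\to0$ or $r\to\infty$ have constant $\cw$. Hence $0\le\cw_u\le\cw_*$. If $u\neq0$, then $\cw_u$ is not identically zero, and we conclude that
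\begin{equation}\label{blowdown}
\cw_u(r)\to\cw_*\quad\text{and}\quad u^r\to U\qquad\text{as }r\to\infty .
\end{equation}

\begin{lemma}\label{le:neck}
For each $\eps>0$ there is $R$ such that every bell-shaped wave, with $\mu=\vp(0)^{-1/\al}$, satisfies
$$
\big||x|^\al\vp(x)-A\big|\le\eps\qquad\text{for}\quad R\mu\le|x|\le R^{-1}\min(1,\om^{-1/\al}).
$$
\end{lemma}
\begin{proof}
Otherwise there are waves $\vp_n$ and scales $r_n$ with $\mu_n/r_n\to0$, $r_n\to0$, $r_n^\al\om_n\to0$ and $|\vp_n^{r_n}(1)-A|>\eps$. Along a subsequence, $\vp_n^{r_n}$ and $\vp_n^{\mu_n}$ converge to crest profiles $u$ and $Q$. The functions $\vp_n^{\mu_n}$ are uniformly bounded, so $Q$ is smooth and $Q(0)=1$. By \eqref{mono}, $\cw_u(r)\ge\cw_Q(r')$ for all $r,r'>0$. Letting $r'\to\infty$ and using \eqref{blowdown}, we get $\cw_u\equiv\cw_*$. Hence $u=U$, a contradiction.
\end{proof}

\subsection{Bounds on the speed}
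We prove Proposition \ref{pr:speed}. Suppose first that $\om_n\to0$. Then $\int\vp_n^2=2\pi b_n\to0$, so by Lemma \ref{le:neck} the heights are bounded. By regularity, $\vp_n\to0$ uniformly. Since $\La^\al\ge1$ on odd functions, the equation $\La^\al\vp_n'=2\vp_n\vp_n'$ forces $\vp_n'=0$, a contradiction.

Suppose next that $\om_n\to\infty$, and put $r_n=\om_n^{-1/\al}$. A subsequence of $\phi_n^{r_n}$ converges to an even solution of $\La^\al u+u=u^2$ on $\R$. It is non-increasing on $(0,\infty)$, and $0\le u\le\frac12+C_0|x|^{-\al}$. It is not zero: if $\mu_n/r_n\to0$ this follows from Lemma \ref{le:neck}, and otherwise we may assume that the convergence is locally uniform, so $u(0)\ge1$.

The kernel $g$ of $(\La^\al+1)^{-1}$ on $\R$ is positive with integral one. For large $R$,
$$
u\le g*(u^21_{|x|<R})+\tfrac34\,g*u .
$$
Iterating, we find $u\in L^1$. Therefore $u\in L^3\cap H^{\al/2}$. By Plancherel's theorem, the quantity $\lambda^{\rho}\int(u^2-u)(x)\,u(\lambda x)\,dx$ is invariant under $\lambda\mapsto1/\lambda$; this device is taken from \cite{RS}. It is differentiable, because $xu'$ is $O(|x|^{-\al})$ at $0$ and integrable at infinity. Its derivative at $\lambda=1$ must vanish, which gives
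$$
\Big(\rho-\frac13\Big)\int u^3+\frac\al2\int u^2=0 .
$$
This is impossible, since $\rho>\frac13$. \qed

\subsection{The global curve}
We prove Proposition \ref{pr:curve}. Write $\phi=\om+w$ with $w$ even and in $C^2(\T)$. Equation \eqref{prof} becomes
$$
w-(\La^\al+1)^{-1}\big((1+\om)w+w^2\big)=0 .
$$
This is an analytic compact perturbation of the identity, with parameter $\log\om\in\R$. At $\om=1$ there is a simple bifurcation from $w=0$, with
$$
w=s\cos x+O(s^2),\qquad \om=1+\Big(1-\frac1{2(2^\al-1)}\Big)s^2+o(s^2).
$$
The coefficient of $s^2$ is negative, so $\om$ is not constant along the local branch.

Let $\mathcal K$ be the cone of even functions which are non-increasing on $[0,\pi]$. It contains the local branch for $s>0$. The only null vectors of the linearization at $w=0$ which lie in $\mathcal K$ are the non-negative multiples of $\cos x$, at $\om=1$. A non-constant solution in $\mathcal K$ is an interior point of $\mathcal K$, by Lemma \ref{le:odd}. The remaining non-zero solutions in $\mathcal K$ are $w=-\om$. There the linearization is invertible, so they form a separate component of the solution set.

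These are the hypotheses of \cite[Theorems 9.1.1 and 9.2.2]{BT}. Those theorems extend the local branch to a continuous curve in $\mathcal K\setminus\{0\}$, along which $|\log\om|+\|w\|_{C^2}\to\infty$, and which has the last two properties in the proposition. By Proposition \ref{pr:speed} and regularity, the height tends to infinity. \qed

\subsection{Passage to the limit}\label{sec:3.5}
Let $\phi_n$ be bell-shaped waves with heights tending to infinity. By Proposition \ref{pr:speed} and \eqref{univ}, along a subsequence $\om_n\to\om_*>0$, and $\phi_n\to\phi_*$ in $L^3$ and smoothly away from $0$. Pairing the difference of the equations with the difference of the solutions shows that the convergence holds in $H^{\al/2}$.

Put $\vp_*=\phi_*-\om_*/2$. Lemma \ref{le:neck} gives $|x|^\al\vp_*\to A$, so $\phi_*$ is a singular wave. The function $h=\vp_*-U$ is $O(|x|^{-\al})$ and solves $\La^\al h=(\vp_*+U)h-b$ near $0$. Lemma \ref{le:crest} now gives \eqref{crest}. This proves part (1) of Theorem \ref{th:1}.

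We record some further properties for later use. Write $\cl_*=\La^\al-2\vp_*$. Passing to the limit in Lemma \ref{le:odd}, we have $\cl_*\ge0$ on odd functions. By the remark after that lemma, $\phi_*'<0$ on $(0,\pi)$ and $\phi_*''(\pi)>0$. At a minimum point, the equation gives $\phi_*(\pi)>0$.

We also fix a crest profile $Q$ which is a limit of $\vp_n^{\mu_n}$. It is smooth, and
$$
Q=I*Q^2,\qquad Q(0)=1,\qquad Q''(0)<0,\qquad Q'<0\text{ on }(0,\infty),\qquad \lim_{|x|\to\infty}|x|^\al Q=A .
$$

\section{Non-degeneracy}\label{sec:4}
From now on $G$ is the kernel of $(\La^\al+\om_*)^{-1}$ on $\T$, and $\eps\in(0,\si)$ is small. Let $Y_\nu$ be the space of even functions on $\T$ with $\int f^2|x|^{-\al-2\nu}dx<\infty$; it corresponds to $L^2_\nu$. Note that $|x|^{-\al}\in Y_\eps$ and $|x|^{-\rho}\in Y_{-\eps}\setminus Y_\eps$.

\begin{proposition}\label{pr:outer}
The equation $\cl_*h=0$ has no non-zero solution in $Y_\eps$. Its solutions in $Y_{-\eps}$ form a one-dimensional space.
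\end{proposition}

\begin{proposition}\label{pr:inner}
There are $c\in\mathbb C\setminus\{0\}$ and $\delta>0$ such that
\begin{equation}\label{Qasy}
Q(x)=U(x)+|x|^{-\rho}\Big(\Re\big(c|x|^{i\tau}\big)+O(|x|^{-\delta})\Big),\qquad |x|\to\infty .
\end{equation}
\end{proposition}

\subsection{A virial identity}
Let $V$ be even and smooth away from $0$, and let $\cl=\La^\al-V$. Let $h$ be real, even, smooth and zero near $0$. Put
$$
r=\frac h{\sin(x/2)},\qquad q=r\cos\frac x2=h\cot\frac x2 .
$$
Then $q$ is odd and periodic, while $r$ is antiperiodic, with frequencies in $\mathbb Z+\frac12$. With $D=-i\p_x$, we claim that
\begin{equation}\label{virial}
4\dpr{(\cl h)'}{q}-\dpr{\cl h}{h}=\dpr{\cl q}{q}+\dpr{p(D)r}{r}-\int_\T V'(x)\sin x\;r^2\,dx,
\end{equation}
where
$$
p(k)=k\Big(\big|k+\tfrac12\big|^\al-\big|k-\tfrac12\big|^\al\Big).
$$
Observe that $p$ is bounded below by a positive constant on $\mathbb Z+\frac12$.

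To prove \eqref{virial}, put $E=e^{ix/2}$ and $\Omega(k)=k|k|^\al$. Then
$$
4\cos\tfrac x2\;\p_x\La^\al\sin\tfrac x2=\Omega(D+\tfrac12)-\Omega(D-\tfrac12)+\big(E\,\Omega(D)E-E^{-1}\Omega(D)E^{-1}\big).
$$
The last bracket is skew-adjoint, so it does not contribute to the real quadratic form. An integration by parts gives $4\dpr{(Vh)'}{q}=\int(V+V'\sin x)r^2$. Hence
$$
4\dpr{(\cl h)'}{q}=\big\langle\big(\Omega(D+\tfrac12)-\Omega(D-\tfrac12)\big)r,r\big\rangle-\int(V+V'\sin x)r^2 .
$$
On the other hand,
$$
\dpr{\cl h}{h}+\dpr{\cl q}{q}=\tfrac12\big\langle\big(|D+\tfrac12|^\al+|D-\tfrac12|^\al\big)r,r\big\rangle-\int Vr^2 .
$$
Subtracting these two formulas proves \eqref{virial}.

\subsection{The singular wave}
We prove Proposition \ref{pr:outer}. Let $h\in Y_\eps$ solve $\cl_*h=0$. By Lemma \ref{le:crest}, $x^jh^{(j)}=O(|x|^\kappa)$ with $\kappa>\frac{1+\al}2$. Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $h_\eta=(1-\chi(x/\eta))h$, with corresponding $q_\eta$ and $r_\eta$.

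The bound on $h$ implies that $h-h_\eta\to0$ in $H^{1+\al/2}$ as $\eta\to0$, and that $q_\eta$ is bounded in $H^{\al/2}$. Moreover,
$$
\int|x|^\al\big|\big(\vp_*(h-h_\eta)\big)'\big|^2dx\le C\eta^{2\kappa-1-\al}\to0 .
$$
By Hardy's inequality $\int|x|^{-\al}q^2\le C\|q\|^2_{H^{\al/2}}$, it follows that $(\cl_*h_\eta)'\to0$ in $H^{-\al/2}$. Similarly, $\cl_*h_\eta\to0$ in $H^{-\al/2}$.

Apply \eqref{virial} to $h_\eta$, with $V=2\vp_*$. The left side tends to zero. On the right, the first term is non-negative because $q_\eta$ is odd. The last term, with its sign, is non-negative because $\vp_*$ decreases on $(0,\pi)$. Hence $\|r_\eta\|_2\to0$, and $h=0$.

For the second statement, consider $\mathcal Tf=f-G*(2\phi_*f)$ on $Y_{\pm\eps}$. In logarithmic variables, the kernel of its integral part is bounded by a multiple of $K(t-t')$. It is asymptotic to $2AK(t-t')$ as $t,t'\to-\infty$. So $\mathcal T$ is a compact perturbation of the operator in \eqref{index}.

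The spaces $Y_\eps\subset Y_{-\eps}$ are dual under the pairing $\int\phi_*fg$, and $\mathcal T$ is symmetric for this pairing. Its index on $Y_{-\eps}$ is therefore
$$
\dim\ker\mathcal T|_{Y_{-\eps}}-\dim\ker\mathcal T|_{Y_\eps}.
$$
This number is non-negative, so by \eqref{index} it equals $1$. \qed

\subsection{The entire solution}
We prove Proposition \ref{pr:inner}. Let $H(t)=e^{\rho t}(Q-U)(e^t)$ for $t>0$, and $H=0$ for $t\le0$. Then $H$ and its derivatives are $O(e^{\si t})$. It satisfies \eqref{WH} with $E=e^{-\si t}H$, which tends to zero at $+\infty$, and with $R=O(e^{-\rho|t|})$.

Initially $H\in L^2_\nu$ for $\si<\nu<\rho$. The Neumann series argument of Lemma \ref{le:crest} extends this to all $\nu\in(0,\rho)$. By interpolation, $H=O(e^{\nu t})$ for every $\nu>0$. Hence $EH\in L^2_{-\si/2}$, and
$$
\hat H=\frac{\hat K\,\widehat{EH}+\hat R}{1-m}
$$
continues meromorphically to $\Re z\ge-\si/2$, with at most simple poles at $\pm i\tau$. Shifting the contour in the inversion formula and interpolating once more, we get \eqref{Qasy} for some $c\in\mathbb C$. The expansion may be differentiated.

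It remains to show that $c\neq0$. Consider $\mathcal Tf=f-I*(2Qf)$ on the two spaces of even functions with $\int Qf^2(1+|x|)^{\pm2\eps}dx<\infty$, where $\eps<\delta$. They are dual under the pairing $\int Qfg$, and $\mathcal T$ is symmetric for it. Let $W(t)=2e^{\al t}Q(e^t)$. In the variable $W^{1/2}F$ the operator becomes $1-W^{1/2}K*W^{1/2}$. Since $W\to0$ at $-\infty$ and $W\to2A$ at $+\infty$, we may apply \eqref{index} as before. Thus the kernel in the larger space has dimension one more than the kernel in the smaller space.

By interior regularity and scaling, an element of either kernel is smooth and $O(|x|^{\eps-\rho})$. By Lemma \ref{le:FLS}, the larger kernel has dimension at most one. So the smaller kernel is trivial. The function $Z=\al Q+xQ'$ solves $\mathcal TZ=0$, and $Z(0)=\al\neq0$. If $c=0$, then $Z=O(|x|^{-\rho-\delta})$ belongs to the smaller space, a contradiction. \qed

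\section{Infinitely many waves with the same speed}\label{sec:5}
In this section we prove part (2) of Theorem \ref{th:1}.

\subsection{The approximate solution}
Let $Q_\mu(x)=\mu^{-\al}Q(x/\mu)$ and $g_\mu=Q_\mu-U$. With $\chi$ as above, define on $\T$
$$
\psi_\mu=\phi_*+\chi g_\mu .
$$
By \eqref{crest}, $\psi_\mu$ is continuous, $|\psi_\mu|\le C(|x|+\mu)^{-\al}$, and $\psi_\mu(0)=\mu^{-\al}+\om_*/2$. By \eqref{Qasy}, $|g_\mu|\le C\mu^\si|x|^{-\rho}$ for all $x\neq0$, and for fixed $x\neq0$,
\begin{equation}\label{gmu}
\mu^{-\si}g_\mu(x)=|x|^{-\rho}\,\Re\big(c\mu^{-i\tau}|x|^{i\tau}\big)+o(1),\qquad\mu\to0 .
\end{equation}
Since $\La^\al g_\mu=2Ug_\mu+g_\mu^2$ on $\R$, the error $\mathcal R_\mu=\La^\al\psi_\mu+\om_*\psi_\mu-\psi_\mu^2$ equals
$$
\mathcal R_\mu=\big[\La^\al(\chi g_\mu)-\chi\La^\al g_\mu\big]-2(\vp_*-U)\chi g_\mu+\chi(1-\chi)g_\mu^2 .
$$
The bracket is the integral of $J(x-y)(\chi(x)-\chi(y))g_\mu(y)$, plus the contribution of the other periods of $\chi g_\mu$. The kernel is integrable in $y$ and bounded for $y$ near $0$, so the bracket is $O(\mu^\si)$. The second term is $O(\mu^\si)$ by \eqref{crest}, because $\kappa>\rho$. The third is $O(\mu^{2\si})$. Hence
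\begin{equation}\label{err}
\|\mathcal R_\mu\|_\infty\le C\mu^\si .
\end{equation}

\subsection{The linear problem}
Let $X_\mu$ be the space of even continuous functions on $\T$, with norm $\|v\|_\mu=\sup(|x|+\mu)^\al|v(x)|$. Since $\al<2\al<1$,
\begin{equation}\label{conv}
|G|*(|x|+\mu)^{-2\al}\le C(|x|+\mu)^{-\al}.
\end{equation}
Let $h_0$ span the kernel of $\cl_*$ in $Y_{-\eps}$, and fix a smooth even function $\zeta$ with $\int\zeta h_0\ne0$. We note that
\begin{equation}\label{inj}
v\in Y_\eps,\quad v=G*(2\phi_*v+\ell\zeta)\qquad\Longrightarrow\qquad \ell=0,\quad v=0 .
\end{equation}
Indeed, pairing with $2\phi_*h_0$ gives $\ell\int\zeta h_0=0$, and then Proposition \ref{pr:outer} applies.

\begin{lemma}\label{le:inv}
For small $\mu$, the operator
$$
\mathcal A_\mu(v,\ell)=v-G*(2\psi_\mu v+\ell\zeta)
$$
is an isomorphism from $\{v\in X_\mu:v(0)=0\}\times\R$ onto $X_\mu$. Its inverse is bounded uniformly in $\mu$.
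\end{lemma}
\begin{proof}
The operator is Fredholm of index zero, so it suffices to prove the uniform lower bound. Suppose that $\mu_n\to0$, $\|v_n\|_{\mu_n}+|\ell_n|=1$, and $\|\mathcal A_{\mu_n}(v_n,\ell_n)\|_{\mu_n}\to0$. Put $f_n=G*(2\psi_{\mu_n}v_n+\ell_n\zeta)$, so that $\|v_n-f_n\|_{\mu_n}\to0$. We pass to subsequences freely.

The functions $f_n$ are equicontinuous away from $0$. Their limit is $O(|x|^{-\al})$ and, together with $\lim\ell_n$, solves the equation in \eqref{inj}. So $\ell_n\to0$, and $f_n\to0$ locally uniformly away from $0$. Hence there are points $x_n\to0$ such that $r_n^\al|f_n(x_n)|\ge\frac12$, where $r_n=|x_n|+\mu_n$. Let $\theta=\lim\mu_n/r_n\in[0,1]$, and put $Q_0=U$.

Now rescale by $r_n$. The potentials $\psi_{\mu_n}^{r_n}$ converge to $Q_\theta$. The kernels $r_n^{1-\al}G(r_n\,\cdot)$ converge to $I$, and they are bounded by $CI$ on a period centered at $0$. They act on functions bounded by $C(|x|+\mu_n/r_n)^{-2\al}$. It follows that $f_n^{r_n}$ converges locally uniformly, on $\R$ if $\theta>0$ and on $\R\setminus\{0\}$ if $\theta=0$. The limit is an even function $v$ with
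$$
v=I*(2Q_\theta v),\qquad |v|\le(|x|+\theta)^{-\al},\qquad |v(1-\theta)|\ge\tfrac12 .
$$
If $\theta>0$, then $v(0)=0$, contrary to Lemma \ref{le:FLS}. If $\theta=0$, then $e^{\al t}v(e^t)$ is a bounded solution of a convolution equation with symbol $1-m(\si+i\xi)$. This symbol does not vanish, so $v=0$ by Wiener's lemma. This is again a contradiction.
\end{proof}

\subsection{The nonlinear problem and the matching}
We look for $\phi=\psi_\mu+v$, with $v(0)=0$, such that
$$
\La^\al\phi+\om_*\phi-\phi^2=\ell\zeta .
$$
This is the equation $\mathcal A_\mu(v,\ell)=G*(v^2-\mathcal R_\mu)$. By \eqref{err}, \eqref{conv} and Lemma \ref{le:inv}, the contraction principle gives a solution for all small $\mu$. It depends continuously on $\mu$ and satisfies
$$
\|v_\mu\|_\mu+|\ell(\mu)|\le C\mu^\si .
$$

The difference $w=\phi-\phi_*=\chi g_\mu+v_\mu$ satisfies $|w|\le C\mu^\si|x|^{-\rho}$ and
$$
w=G*\big(2\phi_*w+w^2+\ell(\mu)\zeta\big).
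$$
Let $\mu\to0$ along a sequence with $c\mu^{-i\tau}\to d$; any $d$ with $|d|=|c|$ arises in this way. Since $2\rho<1$, we have $\mu^{-\si}w^2\to0$ in $L^1$. By \eqref{gmu}, along a subsequence $\mu^{-\si}(w,\ell(\mu))$ converges weakly to a solution $(h,\ell)$ of
\begin{equation}\label{outer}
h=G*(2\phi_*h+\ell\zeta),\qquad h-\chi|x|^{-\rho}\,\Re\big(d|x|^{i\tau}\big)\in Y_\eps .
\end{equation}
By \eqref{inj}, this solution is determined by $d$. Thus \eqref{outer} is uniquely solvable for all $d\in\mathbb C$, and $\ell=\ell_0(d)$ is real linear in $d$. The functional $\ell_0$ is not zero, since otherwise $\cl_*$ would have a two-dimensional kernel in $Y_{-\eps}$. We conclude that for some $C_1\ne0$ and $\theta_0\in\R$,
$$
\ell(\mu)=\mu^\si\Big(C_1\sin\big(\tau\log\tfrac1\mu-\theta_0\big)+o(1)\Big),\qquad\mu\to0 .
$$
So $\ell$ has zeros $\mu_n$ with $\tau\log(1/\mu_n)=\theta_0+\pi n+o(1)$. The corresponding functions $\phi_n$ are bounded, hence smooth, even solutions of \eqref{prof} with $\om=\om_*$. They satisfy
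$$
\phi_n(0)=\mu_n^{-\al}+\frac{\om_*}2=\big(e^{\al\theta_0/\tau}+o(1)\big)e^{\pi\al n/\tau}.
$$
They converge to $\phi_*$ in $L^3$, and therefore in $H^{\al/2}$, as in Section \ref{sec:3.5}.

\subsection{The solutions are bell-shaped}
Suppose that $\phi_n'(x_n)\ge0$ for infinitely many $n$, with $x_n\in(0,\pi)$. We may assume that $x_n$ converges. Away from $0$ we have $\phi_n\to\phi_*$ in $C^2$, and $\phi_n'(\pi)=0$. Since $\phi_*'<0$ on $(0,\pi)$ and $\phi_*''(\pi)>0$, the limit of $x_n$ must be $0$.

Put $r_n=x_n+\mu_n$ and, along a subsequence, $\theta=\lim\mu_n/r_n$. Because $\|v_{\mu_n}\|_{\mu_n}\to0$, the functions $\phi_n^{r_n}$ converge to $Q_\theta$ uniformly near the point $1-\theta=\lim x_n/r_n$. By regularity they converge in $C^2$ there. If $\theta<1$, this contradicts $Q_\theta'(1-\theta)<0$. If $\theta=1$, it contradicts $Q''(0)<0$, since $\phi_n'(0)=0$. So $\phi_n$ is bell-shaped for all large $n$, and part (2) is proved.

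\section{Instability and waves with many crests}\label{sec:6}
We write $n(\cdot)$ for the number of negative eigenvalues of a self-adjoint operator. We denote by $\cl_e$ the restriction of $\cl_+$ to even functions on $\T$. For $0<\xi<1$, we denote by $\cl_\xi$ the operator $\cl_+$ acting on functions with $f(x+2\pi)=e^{2\pi i\xi}f(x)$.

\begin{proposition}\label{pr:morse}
For bell-shaped waves, $n(\cl_e)$ and $n(\cl_\xi)$ are at least $\big(\frac\tau{\pi\al}-o(1)\big)\log\phi(0)$ as $\phi(0)\to\infty$, uniformly in $\xi$.
\end{proposition}
\begin{proof}
Fix $\beta<\tau$, and choose $\eta>0$ with $\Theta(i\beta)<2A-2\eta$. By Lemma \ref{le:neck} and Proposition \ref{pr:speed}, for large $R$ we have $2\vp\ge(2A-\eta)|x|^{-\al}$ on the set $R\mu\le|x|\le1/R$.

Let $f$ be even and supported in this set, and extend it periodically or quasi-periodically. The interaction with the other periods changes $\dpr{\La^\al f}{f}$ by at most
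$$
C\|f\|_{L^1}^2\le CR^{-1-\al}\int|x|^{-\al}f^2 .
$$
Taking $R$ larger if necessary, we see in logarithmic variables that the quadratic form of $\cl_e$ or $\cl_\xi$ at $f$ is at most
$$
2\big\langle\big(\Theta(iD)-2A+2\eta\big)F,F\big\rangle .
$$
The support of $F$ is allowed to fill an interval of length $\al^{-1}\log\phi(0)-O(1)$. Take $F$ in the span of the Dirichlet eigenfunctions of this interval with frequency at most $\beta$. Then $\|F'\|_2\le\beta\|F\|_2$. By the concavity in Lemma \ref{le:symbol} and Jensen's inequality, $\dpr{\Theta(iD)F}{F}\le\Theta(i\beta)\|F\|_2^2$. So the form is negative on a space of dimension $\frac\beta{\pi\al}\log\phi(0)-O(1)$. Let $\beta\to\tau$.
\end{proof}

\subsection{Unstable eigenvalues}
On even functions, put $P=-\p_x\cl_+\p_x$ in the case of \eqref{kdv}, and $P=\cl_-$ in the case of \eqref{nls}. In the first case $P\ge0$, with kernel spanned by $1$ and $\phi$, by Lemma \ref{le:odd}. In the second case $P\ge0$, with kernel spanned by $\phi$, because $\cl_-\phi=0$ and $\phi>0$.

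On $(\ker P)^\perp$ the operator $P$ is positive, with compact inverse. By the min-max principle, the compression of $\cl_e$ to this space has at least $n(\cl_e)-2$ negative eigenvalues relative to the form of $P^{-1}$. This gives as many linearly independent, smooth, even solutions of
$$
P\cl_+v=-\lambda^2v,\qquad\lambda>0 .
$$
Each of them produces an eigenfunction of \eqref{eig} with eigenvalue $\lambda$, namely $v+\lambda^{-1}\p_x\cl_+v$ for \eqref{kdv}, and $(v,-\lambda^{-1}\cl_+v)$ for \eqref{nls}. Together with Proposition \ref{pr:morse}, this proves part (3) of Theorem \ref{th:1}.

\subsection{Subharmonic bifurcation}
We prove Theorem \ref{th:2}, using the curve of Proposition \ref{pr:curve}. We first make two observations about the operators $\cl_\xi(s)$.

For fixed $s$, the operator $\cl_\xi(s)$ is invertible outside a discrete subset of $\xi\in(0,1)$. This is Thomas's argument \cite{Th}. In Fourier variables, the operator is a bounded perturbation of the diagonal operator with entries $(k+\xi)^\al$ for $k\ge0$ and $(-k-\xi)^\al$ for $k<0$. These entries are holomorphic in $0<\Re\xi<1$, with modulus at least $|\Im\xi|^\al$. So the operator is invertible for large $\Im\xi$, and the analytic Fredholm theorem applies.

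For fixed $\xi\in(0,1)$, the operator $\cl_\xi(s)$ is invertible outside a discrete set of $s$. Indeed, at $s=0$ its eigenvalues are $|k+\xi|^\al-1\neq0$, and we can apply the analytic Fredholm theorem in each local analytic parametrization of the curve.

Define
$$
N(s)=\int_0^{1/2}n(\cl_\xi(s))\,d\xi .
$$
This function is continuous, by the first observation and dominated convergence. It tends to infinity, by Proposition \ref{pr:morse}. Since $\cl_e(s)$ is invertible outside a locally finite set, there is an interval $[s_1,s_2]\subset(0,\infty)$ on which $\cl_e(s)$ is invertible and for which $N(s_1)<N(s_2)$. By the second observation, we may move the endpoints slightly so that $\cl_\xi(s_1)$ and $\cl_\xi(s_2)$ are invertible for every rational $\xi\in(0,1)$.

Let $M$ be an odd prime. On even $2\pi M$-periodic functions, $\cl_+$ is unitarily equivalent to the direct sum of $\cl_e$ and the operators $\cl_{j/M}$, $1\le j<M/2$. It is therefore invertible at $s_1$ and $s_2$. Comparing Riemann sums with the integral, we see that its Morse index at $s_i$ is $MN(s_i)+o(M)$. The two Morse indices differ for all large $M$.

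We now solve \eqref{prof} near $(\om_s,\phi_s)$ in even $2\pi M$-periodic functions of class $H^{3+\al}$. On sufficiently high Fourier modes, $\cl_+(s)$ is positive definite for all $s\in[s_1,s_2]$. We eliminate these modes by the implicit function theorem. What remains is the equation for the critical points of a continuous family of smooth functions on a finite-dimensional space, each with a critical point at $0$. At $s_1$ and $s_2$ this critical point is non-degenerate, with the two different Morse indices found above. If it were isolated uniformly in $s$, its critical groups would be independent of $s$ \cite[Chapter 8]{MW}, a contradiction.

Hence there are even $2\pi M$-periodic solutions $\phi\neq\phi_s$, of speed $\om_s$ with $s\in[s_1,s_2]$, which are arbitrarily close to $\phi_s$ in $C^2$. They are not $2\pi$-periodic, because $\cl_e(s)$ is invertible. By Lemma \ref{le:odd}, the critical points of $\phi_s$ are non-degenerate, so $\phi$ has exactly $M$ local maxima in an interval of length $2\pi M$. Its minimal period is then $2\pi M/j$ with $j$ dividing $M$. Since $M$ is prime and $j\neq M$, we have $j=1$. This completes the proof. \qed

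\end{document}
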